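\documentclass[reprint,aps,prd]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\HGr}{\tilde{\mathcal{H}}_{\mathrm{Gr}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fv}{\mathring{F}}
\newcommand{\Sv}{\mathring{\Sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{The ghost-free Hamiltonians of canonical gauge gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The canonical transformation approach to gravity leaves one function open, the Hamiltonian of the free gravitational field.
In this paper, that function is classified to all orders in the momenta, for analytic, metric-compatible theories with a nondegenerate (anti-)de~Sitter vacuum.
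Torsion and parity violation are admitted, and no ansatz is made.
A generic Hamiltonian propagates a spin-$2$ ghost.
We require this field to be removed by primary and secondary constraints whose number does not change near the vacuum.

Every Hamiltonian with this property is shown to be equivalent, in the absence of matter, either to general relativity or to the envelope of a one-parameter family of explicit quadratic Hamiltonians.
Along the family, the Euler and Pontryagin couplings are tied to the Immirzi parameter by one differential equation.
The converse holds as well.
An arbitrary function of thirty invariants is thus reduced to two functions of one variable.
This extends the known uniqueness of general relativity among connection theories to the case of an additional scalar mode, and shows that the known scalar-tensor models do not exhaust that case.
\end{abstract}
\maketitle

\section{Introduction}
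Since the work of Utiyama~\cite{utiyama}, gravity has been understood as a gauge theory, with the connection as its gauge field.
Struckmeier, Muench, Vasak, Kirsch, Hanauske, and Stoecker~\cite{ccgg} derived such a theory by canonical transformations in the De~Donder-Weyl formalism.
Their main result is a generally covariant action in which only the Hamiltonian $\HGr$ of the free gravitational field remains open.
They argued that it must be at least quadratic in the momenta of the connection, and proposed a quadratic example.

The remaining freedom raises three difficulties:
\begin{itemize}
\item[(i)] Even for a metric-compatible connection, $\HGr$ can be any function of thirty independent invariants.
\item[(ii)] A generic theory of this type has eight degrees of freedom~\cite{ak}. These include two spin-$2$ fields~\cite{speziale}, one of which is a ghost~\cite{mitsou}.
\item[(iii)] A linear analysis cannot identify the exceptions, since interactions can activate modes that are absent in the vacuum~\cite{yonester,km}.
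\end{itemize}

The closest earlier result is that of Krasnov and Mitsou~\cite{km}.
They studied the theories of a Lorentz connection that have \emph{six} extra primary constraints, and concluded that only general relativity also has the secondary ones.
However, \emph{five} such pairs of constraints suffice to remove a spin-$2$ field, leaving the graviton and a scalar.
For that case, only examples appear to be known.
One class has a field-dependent Immirzi parameter.
It arises in quadratic Poincar\'e gauge theory~\cite{hecht,yonester,bjmt}, in modified Plebanski theory~\cite{beke}, and from functions of the Holst scalar~\cite{pradisi}.
Another class was found by Alexandrov, Speziale, and Zlosnik~\cite{asz}.
They kept the Immirzi parameter constant, coupled the inverse of a variable cosmological constant to the Euler and Pontryagin densities, and obtained three degrees of freedom for one particular ratio of the couplings.

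In this paper, the problem with five pairs of constraints is solved for an arbitrary analytic Hamiltonian.
In Sec.~\ref{sec:reduction}, the action is reduced to a functional of the connection alone.
The conditions for the removal of the ghost are set up in Sec.~\ref{sec:constraints}.
In Sec.~\ref{sec:normal}, we construct a family of solutions with two free functions, in which the Immirzi parameter and the topological couplings vary together.
In Sec.~\ref{sec:compare}, we prove that there are no other solutions.
This completeness is our main result, and it is stated precisely in Sec.~\ref{sec:summary}.
The proof rests on a degree bound in the spirit of Lovelock's analysis of metric Lagrangians~\cite{lovelock,cncl}.
Particular Hamiltonians, including that of Ref.~\cite{ccgg}, are discussed in Sec.~\ref{sec:sample}, and Sec.~\ref{sec:conclusions} concludes.

\section{Reduce the action to the gauge field\label{sec:reduction}}
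Without matter, the action derived in Ref.~\cite{ccgg} is
\begin{equation}\label{eq:action}
S=\int\Big(\tilde{k}^{\alpha\lambda\beta}g_{\alpha\lambda;\beta}
-\tfrac12\tilde{q}_{\eta}{}^{\alpha\xi\beta}R^{\eta}{}_{\alpha\xi\beta}-\HGr\Big)\dd^4x .
\end{equation}
Here $\tilde k$ and $\tilde q$ are the momenta of the metric and of the affine connection.
We make three assumptions on $\HGr$. The first is:
\begin{itemize}
\item[(A1)] $\HGr(g,\tilde q)$ is real-analytic, is a scalar density under orientation-preserving transformations, does not depend on $\tilde k$, and has a regular Hessian in $\tilde q$.
\end{itemize}
The momentum $\tilde k$ is then a multiplier that imposes $g_{\alpha\lambda;\beta}=0$.
We solve this condition by an orthonormal coframe $e^a$ and an independent Lorentz connection $\omega^{ab}$ with curvature $R^{ab}$.
The signature is $(-+++)$, and the torsion is unrestricted.

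It is convenient to use the complex two-forms~\cite{plebanski}
\begin{equation}
\begin{split}
\Sigma^i&=\ii\,e^0\wedge e^i+\tfrac12\epsilon_{ijk}\,e^j\wedge e^k,\\
F^i&=\ii\,R^{0i}+\tfrac12\epsilon_{ijk}R^{jk}.
\end{split}
\end{equation}
This is only a notation, as all fields remain real.
Lorentz transformations act on the index $i=1,2,3$ by complex orthogonal matrices $O$.
With $\vol=e^0\wedge e^1\wedge e^2\wedge e^3$,
\begin{equation}\label{eq:simple}
\Sigma^i\wedge\Sigma^j=2\ii\,\delta^{ij}\vol,\qquad\Sigma^i\wedge\bar\Sigma^j=0 .
\end{equation}
From now on the index $i$ is suppressed, and it is summed over in wedge products.
Every triple of two-forms can be expanded as $F=M\Sigma+N\bar\Sigma$ with complex $3\times3$ matrices $M$ and $N$, and
\begin{equation}\label{eq:wedge}
F_1\wedge F_2=2\ii\,\tr\big(M_1M_2^\tp-N_1N_2^\tp\big)\vol .
\end{equation}
Varying Eq.~(\ref{eq:simple}) shows that a change of the coframe gives
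\begin{equation}\label{eq:dSigma}
\delta\Sigma=(\sigma\one+\Omega)\,\Sigma+\Xi\,\bar\Sigma,
\end{equation}
with $\sigma$ real, $\Omega$ complex and skew-symmetric, and $\Xi$ Hermitian.
As $\delta\Sigma$ determines $\delta e$, these $1+6+9$ parameters are equivalent to the sixteen components of $\delta e$.

Eliminating $\tilde q$ from Eq.~(\ref{eq:action}) leaves a Lagrangian $L(e,F)$.
We identify four-forms with their coefficients of $\dd^4x$.
The second assumption is:
\begin{itemize}
\item[(A2)] There is a vacuum solution $\Fv=\lambda\Sv$ of constant curvature $\lambda\neq0$. At this point, the Hessian of $L$ with respect to the coframe is regular.
\end{itemize}
At the spacetime point under consideration we take $\mathring e^a=\dd x^a$ and $t=x^0$.
All statements below refer to a neighborhood of $\Fv$.

By (A2), the coframe equation $\partial L/\partial e=0$ has a unique analytic solution $e(F)$ near the vacuum.
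This defines the \emph{reduced Lagrangian}
\begin{equation}
\LL(F)=L\big(e(F),F\big).
\end{equation}
Two Hamiltonians are called \emph{equivalent} if their reduced Lagrangians differ by $\frac12\im(\theta\,F\wedge F)$ with a complex constant $\theta$.
This term is a combination of the Euler and Pontryagin densities, and does not affect the field equations.
Equivalent Hamiltonians thus have the same source-free solutions for $\omega^{ab}$.

The directions complementary to~(\ref{eq:dSigma}) are described by a real number $h$, a complex symmetric traceless matrix $\Psi$, and a Hermitian matrix $P$.
By the inverse function theorem, $F$ has a unique representation
\begin{equation}\label{eq:slice}
F=\big[(\lambda+\ii h)\one+\Psi\big]\hat\Sigma+\ii P\,\bar{\hat\Sigma},
\end{equation}
where $\hat\Sigma$ belongs to a coframe $\hat e$ near $\mathring e$.
The matrix $\Psi$ is the Weyl curvature, whereas $h$ and $P$ can only be generated by torsion.
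General covariance implies
\begin{equation}
\LL=w(h,\Psi,P)\,\vol(\hat e).
\end{equation}
The function $w$ is invariant under the Lorentz transformations $\Psi\mapsto O\Psi O^\tp$, $P\mapsto OP\bar O^\tp$.
There is no invariant linear in $(\Psi,P)$, and the quadratic ones are $\tr\Psi^2$, its conjugate, and $\tr PP^\tp$. Hence
\begin{equation}\label{eq:w}
w=w_0(h)+\re\big[\vartheta(h)\tr\Psi^2\big]+w_2(h)\tr PP^\tp+\dots,
\end{equation}
where the omitted terms are at least cubic in $(\Psi,P)$.

By Eq.~(\ref{eq:wedge}), the topological term contributes
\begin{equation*}
\re\Big\{\theta\big[3(\lambda+\ii h)^2+\tr\Psi^2+\tr PP^\tp\big]\Big\}
\end{equation*}
to $w$. We use it to arrange $w_0(0)=w_0'(0)=0$.
To second order, we then have
\begin{equation}\label{eq:w2}
w=\re\big(a\tr\Psi^2\big)+b\tr PP^\tp+c\,h^2,
\end{equation}
with real $b,c$ and complex $a=a_R+\ii a_I$.
The last assumption is:
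\begin{itemize}
\item[(A3)] $a_R\neq0$.
\end{itemize}
It gives the graviton a kinetic term. For the theories found below, Newton's constant is given by $1/8\pi G=-\lambda a_R$.

\section{Constraints: arbitrary $\HGr$\label{sec:constraints}}
\subsection{Primary constraints}
The derivatives $\LL'$, $\LL''$, $\LL'''$ with respect to $F$ are regarded as real multilinear forms.
The field equations require that
\begin{equation}\label{eq:feq}
\EE(u)\equiv\LL''\big(D_\mu F,\,\dd x^\mu\wedge u\big)=0
\end{equation}
for all triples $u$ of complex one-forms, where $D_\mu$ is the Lorentz-covariant derivative.

For a foliation with conormal $\xi$, a change of the eighteen velocities of the connection changes $F$ by $z=\xi\wedge u$.
The \emph{kinetic matrix} is the restriction of $\LL''$ to these $z$.
We denote its rank by $r$ and its kernel by $\KK_\xi$.

General covariance gives $\LL'(\xi\wedge\iota_vF)=\xi(v)\,\LL$ for any vector $v$, where $\iota_v$ is the interior product.
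Differentiating in a direction $Y$ yields
\begin{equation}\label{eq:noether}
\LL''(\xi\wedge\iota_vF,\,Y)=\LL'\big(\iota_v(\xi\wedge Y)\big).
\end{equation}
The four \emph{diffeomorphism directions} $\xi\wedge\iota_vF$ therefore lie in $\KK_\xi$, and $r\le14$.

In the vacuum, with $\xi=\dd t$, we write
\begin{equation*}
z^i=2\ii\,U_{ij}\,e^0\wedge e^j,\qquad\text{i.e.,}\qquad z=U(\Sigma-\bar\Sigma).
\end{equation*}
Under rotations, $U$ splits into parts of spin $2$, $1$, and $0$,
\begin{equation*}
U=(S_R+\ii S_I)+(A_R+\ii A_I)+(\tau_R+\ii\tau_I)\one,
\end{equation*}
with real symmetric traceless $S_{R,I}$ and real skew-symmetric $A_{R,I}$.
Modulo the coframe directions~(\ref{eq:dSigma}), $z$ has the components
\begin{equation}\label{eq:components}
h=\tau_I,\quad\Psi=S_R+\ii S_I,\quad P=-S_I-\tau_I\one+\ii A_R .
\end{equation}
Inserting them into Eq.~(\ref{eq:w2}) gives
\begin{align}
\tfrac12\LL''(z,z)&=a_R\tr S_R^2-2a_I\tr S_RS_I+(b-a_R)\tr S_I^2\nonumber\\
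&\quad-b\tr A_RA_R^\tp+(3b+c)\,\tau_I^2 .\label{eq:kinetic}
\end{align}
The spin-$2$ block has the determinant $a_Rb-|a|^2$.
If this does not vanish, two spin-$2$ multiplets have kinetic terms and $r\ge10$.
Otherwise,
\begin{equation}\label{eq:ranks}
b=\frac{|a|^2}{a_R}\neq0,\qquad
r=\begin{cases}8&\text{if }3b+c=0,\\ 9&\text{if }3b+c\neq0.\end{cases}
\end{equation}
In these cases the kernel contains $U=\ii\bar aS$ for every real symmetric traceless $S$. The components of these vectors are
\begin{equation}\label{eq:spin2}
(h,\Psi,P)=(0,\,\ii\bar aS,\,-a_RS).
\end{equation}

Our first condition requires that the second spin-$2$ kinetic term is absent, and that no kinetic term is switched on by the interactions:
\begin{itemize}
\item[(C1)] The rank $r$ is constant near the vacuum, and $r\le9$.
\end{itemize}
By covariance, the same then holds for all $\xi$ near $\dd t$.
There are $18-r$ primary constraints on the momenta of the spatial connection.
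Four belong to the diffeomorphisms, and the remaining five or six are extra.

\subsection{Secondary constraints}
The smeared primary constraints $\chi[z]$ correspond to fields $z(x)$ with values in $\KK_{\dd t}$.
We continue $z$ smoothly to $z(\xi)\in\KK_\xi$ and set $z^\mu=\partial z/\partial\xi_\mu$.
As shown in Appendix~\ref{app:bracket}, the Poisson brackets on the primary constraint surface are
\begin{equation}\label{eq:T}
\begin{split}
\{\chi[z_1],\chi[z_2]\}&=-\int T(z_1,z_2)\,\dd^3x,\\
T(z_1,z_2)&=\LL'''\big(D_\mu F,\,z_1^\mu,\,z_2\big).
\end{split}
\end{equation}
The form $T$ is skew-symmetric and does not depend on the continuation.
For a diffeomorphism direction it is
\begin{equation}\label{eq:Tdiff}
T(\xi\wedge\iota_vF,\,z)=-\EE(\iota_vz).
\end{equation}

If $T$ does not vanish on shell, the conservation of some primary constraints fixes multipliers instead of producing secondary constraints.
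Part of the unwanted field then returns through the interactions~\cite{km,asz}.
This is excluded by our second condition:
\begin{itemize}
\item[(C2)] $T=0$ at every point at which $F$ is near the vacuum and the field equations~(\ref{eq:feq}) hold.
\end{itemize}
These are the usual degeneracy conditions~\cite{cncl,km}.
We call a Hamiltonian \emph{ghost-free} if it satisfies (C1) and (C2).
In Dirac's count, the $14-r$ pairs of extra constraints lower the eight degrees of freedom to $r-6$, that is, to two or three.

\section{Promote the coupling constants to fields\label{sec:normal}}
\subsection{Normal form}
For complex $\zeta$ and $\theta$ with $\re\zeta\neq0$, consider
\begin{equation}\label{eq:Lnormal}
L_{\zeta,\theta}=\im\Big[\zeta\,\Sigma\wedge\big(F-\tfrac12\lambda\Sigma\big)+\tfrac12\theta\,F\wedge F\Big].
\end{equation}
With $\zeta=(1+\ii\beta)/8\pi G$, this is the Einstein-Cartan-Holst Lagrangian~\cite{holst} with cosmological constant $3\lambda$ and inverse Immirzi parameter $\beta$.
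The Euler and Pontryagin densities have the coefficients $\re\theta$ and $\im\theta$.

By Eqs.~(\ref{eq:wedge}) and~(\ref{eq:dSigma}), the coframe equation $\im[\zeta\,\delta\Sigma\wedge(F-\lambda\Sigma)]=0$ reads
\begin{equation}\label{eq:coframe}
M=M^\tp,\quad\re\big[\zeta(\tr M-3\lambda)\big]=0,\quad(\zeta N)^\dagger=-\zeta N .
\end{equation}
For $F=\Fv$, the part of~(\ref{eq:Lnormal}) that depends on the coframe is $-\frac12\lambda\im[\zeta(\Sigma-\Sv)\wedge(\Sigma-\Sv)]$.
To second order, this equals
\begin{equation*}
-\lambda\re\Big\{\zeta\big[3\sigma^2+\tr\Omega\Omega^\tp-\tr\Xi\Xi^\tp\big]\Big\},
\end{equation*}
which is nondegenerate. Hence (A2) holds, with the same vacuum for all $\zeta$ and $\theta$.

For $P=0$, Eqs.~(\ref{eq:coframe}) are solved by $\Sigma=\kappa\hat\Sigma$ with $\kappa=\re[\zeta(\lambda+\ii h)]/(\lambda\re\zeta)$.
The reduced Lagrangian is then
\begin{align}
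w_{\zeta,\theta}(h,\Psi,0)&=\frac{3\big(\re[\zeta(\lambda+\ii h)]\big)^2}{\lambda\re\zeta}\nonumber\\
&\quad+\re\Big\{\theta\big[3(\lambda+\ii h)^2+\tr\Psi^2\big]\Big\}.\label{eq:wnormal}
\end{align}
To first order,
\begin{equation}\label{eq:wlinear}
w_{\zeta,\theta}=3\lambda\re\rho-6h\im\rho,\qquad\rho\equiv\zeta+\lambda\theta .
\end{equation}
The normalization~(\ref{eq:w2}) amounts to subtracting $\rho/\lambda$ from $\theta$.
Thus $a=-\zeta/\lambda$, and (A3) holds.

We now let $\zeta$ and $\theta$ be analytic functions of a real auxiliary field $\varphi$.
The curve $(\zeta(\varphi),\theta(\varphi))$ is called \emph{regular} if, at $\varphi=0$,
\begin{equation}\label{eq:regular}
\re\zeta\neq0,\quad\re\rho'=0,\quad\re\rho''\neq0,\quad\im\rho'\neq0 .
\end{equation}
For $F=\Fv$, the point $(e,\varphi)=(\mathring e,0)$ is then stationary, with a block-diagonal and regular Hessian.
Both $\varphi$ and $e$ can thus be eliminated.
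We call the result a \emph{normal form} and denote it by $\LL_*$, or by $w_*$.
The same name is used for constant couplings.

According to Eq.~(\ref{eq:wlinear}), a regular curve gives to lowest order
\begin{equation}\label{eq:phi}
\varphi=\frac{2\im\rho'}{\lambda\re\rho''}\,h,\qquad
w_*-w_{\zeta(0),\theta(0)}=-\frac{6(\im\rho')^2}{\lambda\re\rho''}\,h^2 .
\end{equation}

\subsection{Kernel of the kinetic matrix}
As $e$ and $\varphi$ are stationary, we have
\begin{equation}\label{eq:q}
\LL_*'(Y)=\im(q\wedge Y),\qquad q=\zeta\Sigma+\theta F .
\end{equation}
Let $\KK^0$ be the space of those $z=\dd t\wedge u$ that leave $e(F)$ and $\varphi(F)$ unchanged to first order.
For such $z$, Eq.~(\ref{eq:q}) gives
\begin{equation}\label{eq:K0}
\LL_*''(z,Y)=\im(\theta\,z\wedge Y).
\end{equation}
This vanishes if $Y$ contains the factor $\dd t$, hence $\KK^0\subset\KK_{\dd t}$.

We choose the Lorentz frame with $e^0\propto\dd t$, so that $z$ changes $M$ by $U$ and $N$ by $-U$.
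Equations~(\ref{eq:coframe}) are preserved exactly if $U$ is symmetric and $\zeta U$ is imaginary. This means
\begin{equation}\label{eq:u}
u^i=\bar\zeta\,S_{ij}\,e^j,\qquad S\ \text{real and symmetric}.
\end{equation}
For constant couplings, $\KK^0$ is thus six-dimensional.
For a regular curve, the equation of $\varphi$ adds one linear condition, $\im[(\zeta'\Sigma+\theta'F)\wedge z]=0$, which in the vacuum reads $\tr S=0$.
The diffeomorphism directions are independent of $\KK^0$, since they change $e$ by $\dd t\,\iota_ve\neq0$.
It follows that $r\le8$ for constant couplings and $r\le9$ for a regular curve.

By Eq.~(\ref{eq:ranks}), the first bound is attained in the vacuum, with $3b+c=0$.
Equation~(\ref{eq:phi}) then gives $3b+c\neq0$ for a regular curve, so the second bound is attained as well.
A rank cannot drop under a small perturbation.
Hence every normal form satisfies (C1), and its kernel is the sum of $\KK^0$ and the diffeomorphism directions.
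In particular, \emph{no kernel vector changes $\varphi$}.

\subsection{Condition on the couplings}
We insert Eq.~(\ref{eq:K0}) into the representation~(\ref{eq:bracket0}) of the bracket.
For $z_1,z_2\in\KK^0$, the bracket becomes
\begin{equation*}
\int\im\big[\theta\,(u_2\wedge Du_1-u_1\wedge Du_2)\big]=\int\im\big[\theta\,\dd(u_1\wedge u_2)\big].
\end{equation*}
Integrating by parts and using Eq.~(\ref{eq:u}), we find on the spatial slice
\begin{equation}\label{eq:Tnormal}
T(z_1,z_2)\,\dd^3x=\im\big(\bar\zeta^2\theta'\big)\,(S_1S_2)_{jk}\,\dd\varphi\wedge e^j\wedge e^k .
\end{equation}
All other components of $T$ vanish on shell by Eq.~(\ref{eq:Tdiff}).
Condition (C2) is therefore satisfied for constant couplings, and for every regular curve with
\begin{equation}\label{eq:master}
\im\big(\bar\zeta^2\,\theta'\big)=0 .
\end{equation}

This equation is also necessary.
By Eq.~(\ref{eq:phi}), $\varphi(F)$ takes all values near zero.
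At any $F$ near the vacuum, the field equations allow an arbitrary value of $\dd\varphi$, as shown in Appendix~\ref{app:gradient}.
Finally, $\KK^0$ contains noncommuting matrices $S_1,S_2$ in the vacuum, and hence also nearby.
The factor that multiplies $\im(\bar\zeta^2\theta')$ in Eq.~(\ref{eq:Tnormal}) can thus be made nonzero on shell.

\section{Compare the given Hamiltonian with a normal form\label{sec:compare}}
Now let $\HGr$ be any ghost-free Hamiltonian obeying (A1)--(A3).
We read off a normal form from the first terms of Eq.~(\ref{eq:w}), and then show that it reproduces all the other terms.

\subsection{Choice of the couplings\label{sec:choice}}
If $r=8$, we take the constants $\theta=a$ and $\zeta=-\lambda a$.

If $r=9$, we set $\theta(\varphi)=\vartheta(\varphi)$.
With the abbreviation $f(\varphi,h)=w_{\zeta(\varphi),\theta(\varphi)}(h,0,0)$, we determine $\zeta(\varphi)$ from
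\begin{equation}\label{eq:match}
f(\varphi,\varphi)=w_0(\varphi),\qquad f_h(\varphi,\varphi)=w_0'(\varphi),
\end{equation}
where subscripts of $f$ denote partial derivatives.
At $\varphi=0$, Eq.~(\ref{eq:wlinear}) gives the solution $\zeta=-\lambda a$, and the Jacobian with respect to $(\re\zeta,\im\zeta)$ is $\mathrm{diag}(3\lambda,-6)$.
There is thus a unique analytic solution $\zeta(\varphi)$.

Differentiating Eqs.~(\ref{eq:match}), we obtain on the line $h=\varphi$
\begin{equation}\label{eq:envelope}
f_\varphi=0,\qquad f_{\varphi h}=-f_{\varphi\varphi}=w_0''-f_{hh}.
\end{equation}
At the origin, Eq.~(\ref{eq:wnormal}) gives $f_{hh}=-6|a|^2/a_R=-6b$, so that $f_{\varphi h}=2(3b+c)\neq0$.
By Eq.~(\ref{eq:wlinear}), the curve is therefore regular.
We do not assume that it obeys Eq.~(\ref{eq:master}).

The derivative of $w_{\zeta(\varphi),\theta(\varphi)}$ with respect to $\varphi$, taken at $\varphi=h$, is an invariant that vanishes for $\Psi=P=0$.
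It is thus at least quadratic in $(\Psi,P)$.
The stationary value $w_*$ then differs from $w_{\zeta(h),\theta(h)}$ only at fourth order in $(\Psi,P)$.
Hence $w_*$ and $w$ share the functions $w_0(h)$ and $\vartheta(h)$.

For both values of $r$, Eq.~(\ref{eq:ranks}) now shows that $w$ and $w_*$ have the same $a$, $b$, and $c$.

\subsection{Lowest order of the difference}
Suppose that $w\neq w_*$.
As both functions are analytic, their difference starts with a nonzero homogeneous invariant polynomial $W(h,\Psi,P)$ of some degree $d\ge3$.
We regard $W$ as a polynomial in $F-\Fv$ that does not depend on the coframe directions~(\ref{eq:dSigma}).
For $F=\Fv+\varepsilon X$, the $n$th derivatives with $n\le3$ obey
\begin{equation}\label{eq:orders}
(\LL-\LL_*)^{(n)}=\varepsilon^{d-n}\,W^{(n)}\big|_X+O(\varepsilon^{d-n+1}).
\end{equation}

We first use (C1). Let $z_1,z_2$ lie in the vacuum kernel, which is common to both theories.
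As both ranks are constant, we can continue $z_1$ in $\varepsilon$ within the kernel of $\LL$, and $z_2$ within the kernel of $\LL_*$.
Then $(\LL-\LL_*)''(z_1,z_2)=0$, and the lowest order gives
\begin{equation}\label{eq:W2}
W''\big|_X(z_1,z_2)=0\qquad\text{for all }X.
\end{equation}

Next we use (C2). Take a second covector $\eta$ near $\dd t$ and a vector $y\in\KK_\eta$.
The value $D_\mu F=\eta_\mu\,y$ satisfies the Bianchi identity, since $\eta\wedge y=0$.
It also satisfies the field equations~(\ref{eq:feq}), by the definition of $\KK_\eta$.
Hence
\begin{equation}\label{eq:L3}
\LL'''\big(y,\,\eta_\mu z_1^\mu,\,z_2\big)=0\qquad\text{for }z_1,z_2\in\KK_{\dd t}.
\end{equation}
The same identity holds for $\LL_*$ with its own kernels, even if Eq.~(\ref{eq:master}) fails.
Indeed, $y$ does not change $\varphi$, so $\dd\varphi=0$, and $T$ vanishes by Eqs.~(\ref{eq:Tdiff}) and~(\ref{eq:Tnormal}).

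To compare the two identities, we regard both kinetic matrices as forms on the fixed space of the $u$.
On matrices of constant rank, the orthogonal projector onto the kernel is a smooth function.
By Eq.~(\ref{eq:orders}), the two projectors therefore differ by $O(\varepsilon^{d-2})$, and so do their $\xi$-derivatives.
We continue the vacuum vectors $y$, $z_1(\xi)$, and $z_2$ with these projectors and subtract the two versions of Eq.~(\ref{eq:L3}).
The order $\varepsilon^{d-3}$ gives, for the vacuum kernels,
\begin{equation}\label{eq:W3}
W'''\big|_X\big(y,\,\eta_\mu z_1^\mu,\,z_2\big)=0\qquad\text{for all }X.
\end{equation}

We write $W=\sum_ph^{d-p}\,W_p(\Psi,P)$, with $W_p$ homogeneous of degree $p$.
Invariance gives $W_1=0$.
In Appendix~\ref{app:poly}, we prove that Eq.~(\ref{eq:W2}) implies $W_p=0$ for all $p\ge4$, and that Eq.~(\ref{eq:W3}) then implies $W_3=0$.
This leaves
\begin{equation}
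W=W_0\,h^d+h^{d-2}\,W_2(\Psi,P).
\end{equation}

For $r=9$, our choice of the couplings ensures that $W_0=0$ and that $W_2$ is a multiple of $\tr PP^\tp$.
On the kernel vectors~(\ref{eq:spin2}), this invariant equals $a_R^2\tr S^2\neq0$.
Equation~(\ref{eq:W2}) thus gives $W_2=0$.

For $r=8$, the kernel also contains the vector $z_0$ with $U=\ii\one$, which has $h=1$.
We apply Eq.~(\ref{eq:W2}) to $z_0$ and a vector $z$ of the form~(\ref{eq:spin2}).
The coefficient of $h^{d-3}$ is $(d-2)$ times the derivative of $W_2$ along $z$, which must therefore vanish identically.
The Lorentz transforms of these $z$ span the space of all $(\Psi,P)$, as noted in Appendix~\ref{app:poly}. Hence $W_2=0$.
Setting $z_1=z_2=z_0$ finally gives $W_0=0$.

In both cases $W=0$, which is a contradiction. We conclude that $\LL=\LL_*$.
For $r=9$, Sec.~\ref{sec:normal} then shows that the curve obeys Eq.~(\ref{eq:master}).

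\section{Summary of the classification\label{sec:summary}}
It remains to return to the Hamiltonian description.
We represent the momentum $\tilde q$ by the triple of two-forms $q$ for which the second term of Eq.~(\ref{eq:action}) equals $\im(q\wedge F)$.
The part of $\tilde q$ that is symmetric in its first index pair drops out of this term, and can be given any regular quadratic Hamiltonian.
The Legendre transform of Eq.~(\ref{eq:Lnormal}) is
\begin{equation}\label{eq:H}
\HGr=\frac12\im\left[\frac{(q-\zeta\Sigma)\wedge(q-\zeta\Sigma)}{\theta}+\lambda\zeta\,\Sigma\wedge\Sigma\right].
\end{equation}
For a regular curve, $\varphi$ is fixed by $\partial\HGr/\partial\varphi=0$, so the Hamiltonian is the \emph{envelope} of the quadratic family~(\ref{eq:H}).
In the vacuum,
\begin{equation*}
\frac{\partial^2\HGr}{\partial\varphi^2}=6\re\frac{\rho'^2}{\theta}-3\lambda\re\rho'' .
\end{equation*}
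Both $\theta$ and this expression are nonzero once a large enough constant is added to $\theta$, which does not change the equivalence class.
The envelope then exists and is analytic.
It is regular in $q$, because $\varphi$ can also be eliminated at fixed $e$ and $F$.

Collecting the results of Secs.~\ref{sec:normal} and~\ref{sec:compare}, we have proved the following statement.

\medskip\noindent\textbf{Theorem.}
\emph{Let $\HGr$ satisfy {\rm(A1)--(A3)}. Then $\HGr$ satisfies {\rm(C1)} and {\rm(C2)} if and only if, near the vacuum, it is equivalent to one of the following:}
\begin{itemize}
\item[(a)] \emph{the Hamiltonian~{\rm(\ref{eq:H})} with constant $\zeta$ and $\theta$ and with $\re\zeta\neq0$. Then $r=8$, and the theory is general relativity;}
\item[(b)] \emph{the envelope of the Hamiltonians~{\rm(\ref{eq:H})} along a regular curve with}
\begin{equation}\label{eq:final}
\theta'(\varphi)=\mu(\varphi)\,\zeta(\varphi)^2,\qquad\mu\ \text{real}.
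\end{equation}
\emph{Then $r=9$.}
\end{itemize}
\emph{Every regular curve that obeys Eq.~{\rm(\ref{eq:final})} occurs.}
\medskip

The curve is unique up to its parametrization and an additive constant in $\theta$.
Indeed, by Eq.~(\ref{eq:phi}) a regular curve can be parametrized such that $\varphi=h$ for $\Psi=P=0$, and it is then the curve read off from $w$ in Sec.~\ref{sec:choice}.
Of the four real functions in $(\zeta,\theta)$, one is removed by Eq.~(\ref{eq:final}) and one by the choice of parameter.
\emph{Two free functions of one variable} remain.

Case (a) recovers, under (A1)--(A3), the conclusion of Ref.~\cite{km}.
The new results are the general family in case (b) and its completeness.

\section{Sample Hamiltonians\label{sec:sample}}
\subsection{Quadratic Hamiltonians}
The example proposed in Ref.~\cite{ccgg} is
\begin{equation}\label{eq:sample}
\HGr=\frac{\tilde q_{\eta}{}^{\alpha\xi\beta}\,\tilde q_{\alpha}{}^{\eta}{}_{\xi\beta}}{4g_1\sqrt{-g}}
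-g_2\,\tilde q_{\eta}{}^{\alpha\eta\beta}g_{\alpha\beta}.
\end{equation}
Its Lagrangian is the Yang-Mills square of $F-\lambda\Sigma$, with $|\lambda|=|g_2|$. This is a nonzero multiple of
\begin{equation*}
\re\tr\big[(M-\lambda\one)(M-\lambda\one)^\tp+NN^\tp\big]\vol .
\end{equation*}
To second order, this expression is nondegenerate in the coframe directions~(\ref{eq:dSigma}) and does not mix them with $(h,\Psi,P)$.
Thus (A1)--(A3) hold, with $(a,b,c)\propto(1,-1,-3)$.
Equation~(\ref{eq:kinetic}) gives $r=14$, and the two spin-$2$ kinetic terms have opposite signs.
The Hamiltonian~(\ref{eq:sample}) is not ghost-free.

In contrast, a real constant $\theta$ and $\zeta=-\lambda\theta$ turn Eq.~(\ref{eq:H}) into
\begin{equation}
\HGr=\im\left(\frac{q\wedge q}{2\theta}+\lambda\,q\wedge\Sigma\right),
\end{equation}
with $(a,b,c)\propto(1,1,-3)$.
This again consists of a quadratic and a linear term, but it is the MacDowell-Mansouri form of general relativity~\cite{mm,oh}.
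A quadratic momentum term therefore does not by itself lead beyond Einstein's theory.

\subsection{Hamiltonians with a scalar mode}
In terms of the inverse Immirzi parameter $\beta(\varphi)=\im\zeta/\re\zeta$, Eq.~(\ref{eq:final}) reads
\begin{equation}\label{eq:beta}
(1-\beta^2)\,\im\theta'=2\beta\,\re\theta' .
\end{equation}
It has two previously known types of solutions.
For constant $\theta$, one obtains the scalar-tensor theories of Refs.~\cite{beke,pradisi}.
For constant $\beta$, Eq.~(\ref{eq:beta}) reduces to Eq.~(1.1) of Ref.~\cite{asz}.
That relation was obtained there for a particular model by a Dirac analysis in the time gauge, and provides an independent check of Eq.~(\ref{eq:Tnormal}).

The general solution belongs to neither type. A simple regular example is
\begin{equation}\label{eq:example}
\zeta=\frac{1+\ii\varphi}{8\pi G},\qquad
\theta=\theta_0+\mu_0\Big(\frac{\varphi^2}{2}+\frac{2\ii\varphi^3}{3}-\frac{\varphi^4}{4}\Big),
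\end{equation}
with real constants $\theta_0$ and $\mu_0\neq0$.

The linearized theory depends only on $a$, $b$, and $c$.
By Eq.~(\ref{eq:phi}), all values allowed in case (b) are already reached with constant $\theta$.
The new theories thus have the linear spectrum of the known ones, a graviton and one scalar, and differ from them in their interactions.

Finally, consider an Einstein space with $R_{\mu\nu}=3\lambda g_{\mu\nu}$ and vanishing torsion, so that $M=\lambda\one+\Psi$ and $N=0$.
With $\varphi=0$, it solves the coframe equation~(\ref{eq:coframe}) and the connection equation $Dq=0$.
The equation of $\varphi$ becomes $\re[\theta'(0)\tr\Psi^2]=0$.
If $\HGr$ conserves parity, then $w$ is invariant under $(h,\Psi)\mapsto(-h,\bar\Psi)$ at $P=0$, hence $\vartheta(-h)=\overline{\vartheta(h)}$.
In that case $\zeta(0)$ is real and $\theta'(0)$ is imaginary, and Eq.~(\ref{eq:master}) forces $\theta'(0)=0$.
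The normal form of a parity-conserving ghost-free Hamiltonian therefore admits all these Einstein spaces as exact solutions, including the Schwarzschild- and Kerr-(anti-)de~Sitter metrics.

\section{Conclusions\label{sec:conclusions}}
We have determined the free Hamiltonians of metric-compatible canonical gauge gravity in which the second spin-$2$ field is removed by constraints.
The requirement of Ref.~\cite{ccgg} that $\HGr$ be at least quadratic in the momenta is thereby replaced by an explicit list.
Up to equivalence, $\HGr$ is the quadratic expression~(\ref{eq:H}), or its envelope along a curve that obeys Eq.~(\ref{eq:final}).
All higher terms in the curvature are fixed by two functions of one variable.

The classification is local in the curvature and concerns the gravitational sector.
Equivalent Hamiltonians can differ once matter is coupled to their metrics.
The term ``ghost-free'' refers to the conditions (C1) and (C2), and we have not proved nonlinear positivity of the energy or well-posedness of the Cauchy problem.
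The cases of a flat or degenerate vacuum remain open, as does the case of a Hamiltonian that depends on $\tilde k$ and thus admits nonmetricity.

\appendix
\section{EXPLICIT CALCULATION OF THE BRACKET~(\ref{eq:T})\label{app:bracket}}
We split $F=\dd t\wedge E+B$ into spatial forms $E$ and $B$.
The momentum $\pi$ of the spatial connection is given by $\pi\cdot u=\LL'(\dd t\wedge u)$.
By (C1), the map $(E,B)\mapsto(\pi,B)$ has constant rank, and its image is cut out by $18-r$ independent constraints.

Let $\chi(\pi,B)$ be a combination of them with compactly supported coefficients, and set $u=\partial\chi/\partial\pi$ and $z=\dd t\wedge u$.
Varying the identity $\chi(\pi(E,B),B)=0$ gives
\begin{equation*}
z\in\KK_{\dd t},\qquad\frac{\partial\chi}{\partial B}\cdot\delta B=-\LL''(z,\delta B).
\end{equation*}
By a count of dimensions, every kernel field $z$ arises in this way.
With $\delta B=D\,\delta\omega$ and $D=\dd x^j\wedge D_j$, the bracket is
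\begin{equation}\label{eq:bracket0}
\{\chi[z_1],\chi[z_2]\}=\!\int\!\big[\LL''(z_2,Du_1)-\LL''(z_1,Du_2)\big]\dd^3x .
\end{equation}

For the continuation $z_1(\xi)=\xi\wedge u_1(\xi)$, we have
\begin{equation*}
z_1^j=\dd x^j\wedge u_1+\dd t\wedge\partial u_1/\partial\xi_j .
\end{equation*}
Since $z_2$ lies in the kernel, it follows that
\begin{equation*}
\LL''(z_2,Du_1)=\LL''(z_2,D_jz_1^j).
\end{equation*}
Next, we differentiate $\LL''(z_1(\xi),\xi\wedge u)=0$ with respect to $\xi_j$, set $u=D_ju_2$, and sum over $j$. This gives
\begin{equation*}
-\LL''(z_1,Du_2)=\LL''(z_1^j,D_jz_2).
\end{equation*}
As $\LL$ is Lorentz invariant, the integrand of Eq.~(\ref{eq:bracket0}) therefore equals
\begin{equation*}
\partial_j\big[\LL''(z_1^j,z_2)\big]-\LL'''(D_jF,z_1^j,z_2).
\end{equation*}
This proves Eq.~(\ref{eq:T}) with a spatial summation index.

Since the rank is constant, two kernel vectors can be continued in $F$.
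Differentiating $\LL''(z_1,z_2)=0$ then yields $\LL'''(Y,z_1,z_2)=0$ for all $Y$.
Now $z_1^0$ is a kernel vector, because $\KK_\xi$ does not depend on the scale of $\xi$.
A different continuation also changes $z_1^j$ only by a kernel vector.
Hence the term $\mu=0$ may be included, and $T$ is independent of the continuation.

At a point, $F$ can take any value, and $D_\mu F$ can take any value with $\dd x^\mu\wedge D_\mu F=0$.
Indeed, such a value is a sum of terms $\eta_\mu\,\eta\wedge u$, each of which is produced at $x=0$ by adding $\frac12(\eta_\nu x^\nu)^2u$ to the connection.
As the smearing functions are arbitrary, the skew-symmetry of the bracket implies that of $T$ for all these values.

Finally, a further derivative of Eq.~(\ref{eq:noether}) gives
\begin{equation*}
\LL'''(\xi\wedge\iota_vF,Y,z)=\LL''\big(\iota_v(\xi\wedge Y),z\big)-\LL''(\xi\wedge\iota_vz,Y).
\end{equation*}
We set $\xi=\dd x^\mu$ and $Y=D_\mu F$ and sum over $\mu$.
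The first term on the right vanishes by the Bianchi identity, and Eq.~(\ref{eq:Tdiff}) follows.

\section{EXPLICIT SOLUTION OF EQS.~(\ref{eq:W2}) AND~(\ref{eq:W3})\label{app:poly}}
Let $\hat W_p$ be the symmetric $p$-linear form with $\hat W_p(Z,\dots,Z)=W_p(Z)$, where $Z=(\Psi,P)$.
The vectors~(\ref{eq:spin2}) have no $h$-component, so Eq.~(\ref{eq:W2}) applies to each power of $h$ separately.
It states that $\hat W_p$ vanishes whenever two of its arguments have the form~(\ref{eq:spin2}).

We extend $\hat W_p$ complex-linearly.
The matrices $\Psi$ and $\tilde\Psi=\bar\Psi$ then become independent, and $P$ and $S$ become complex.
The invariance extends to two independent matrices $O,\tilde O\in\mathrm{SO}(3,\mathbb C)$, acting as
\begin{equation*}
(\Psi,\tilde\Psi,P)\mapsto\big(O\Psi O^\tp,\ \tilde O\tilde\Psi\tilde O^\tp,\ OP\tilde O^\tp\big).
\end{equation*}
To a spinor $o=(o^1,o^2)\in\mathbb C^2$ we assign the null vector
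\begin{equation*}
\ell(o)=\tfrac{\ii}{\sqrt2}\big((o^1)^2-(o^2)^2,\ \ii(o^1)^2+\ii(o^2)^2,\ 2o^1o^2\big).
\end{equation*}
It satisfies $\ell(o_k)\cdot\ell(o_l)=\langle o_ko_l\rangle^2$, where $\langle o_ko_l\rangle=\det(o_k,o_l)$.
The action of $\mathrm{SL}(2,\mathbb C)$ on $o$ induces that of $\mathrm{SO}(3,\mathbb C)$ on $\ell$.

With $\ell=\ell(o)$ and $\tilde\ell=\ell(\tilde o)$, we define the vectors with components $(\Psi,\tilde\Psi,P)$ given by
\begin{equation}
Z(o,\tilde o)=\big(\ii\bar a\,\ell\ell^\tp,\ -\ii a\,\tilde\ell\tilde\ell^\tp,\ -a_R\,\ell\tilde\ell^\tp\big).
\end{equation}
For $\tilde o=o$, this is the vector~(\ref{eq:spin2}) with $S=\ell\ell^\tp$.
For general nonzero spinors, it is a transform of such a vector.
The three entries have different degrees in $o$ and have nonzero coefficients by (A3). Each entry spans its own irreducible space.
The $Z(o,\tilde o)$ therefore span the whole space, and $\hat W_p$ is determined by the polynomial
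\begin{equation}
Q_p=\hat W_p\big(Z(o_1,\tilde o_1),\dots,Z(o_p,\tilde o_p)\big).
\end{equation}
This polynomial is homogeneous of degree four in each pair $(o_k,\tilde o_k)$.

Suppose that $\langle o_ko_l\rangle=\langle\tilde o_k\tilde o_l\rangle\neq0$.
Then one element of $\mathrm{SL}(2,\mathbb C)$ maps $\tilde o_k$ to $o_k$ and $\tilde o_l$ to $o_l$.
The corresponding $\tilde O$ brings both arguments $k$ and $l$ to the form~(\ref{eq:spin2}), and so $Q_p=0$.
Since $Z$ is even in $\tilde o$, the same holds for $\langle o_ko_l\rangle=-\langle\tilde o_k\tilde o_l\rangle\neq0$.

The quadratic forms $\langle o_ko_l\rangle\mp\langle\tilde o_k\tilde o_l\rangle$ have rank eight and are therefore irreducible.
No two of them are proportional, and $Q_p$ vanishes on a dense subset of the zero set of each.
Hence $Q_p$ is divisible by
\begin{equation}
\prod_{k<l}\Delta_{kl},\qquad\Delta_{kl}=\ell_k\cdot\ell_l-\tilde\ell_k\cdot\tilde\ell_l .
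\end{equation}
This product has degree $2(p-1)$ in each pair $(o_k,\tilde o_k)$. It follows that
\begin{equation}\label{eq:Q3}
Q_p=0\quad(p\ge4),\qquad Q_3=c_3\,\Delta_{12}\Delta_{13}\Delta_{23},
\end{equation}
with a constant $c_3$.
The surviving cubic is the counterpart of Lovelock's cubic metric Lagrangian with third-order field equations~\cite{lovelock,cncl}.

It remains to impose Eq.~(\ref{eq:W3}).
A boost maps $\dd t$ to $\xi(s)=\cosh s\,\dd t+\sinh s\,\dd x^3$, and the vacuum kernel $\KK_{\dd t}$ to $\KK_{\xi(s)}$.
It acts by $O=\exp(\ii sJ)$ and $\tilde O=\exp(-\ii sJ)$, where $J$ is a real generator of rotations about the third axis, with $J^\tp=-J$ and $J^3=-J$.

We take three vectors $Z(o_k,o_k)$ and boost them with rapidities $s_k$.
In terms of the unboosted $\ell_k$, one finds
\begin{equation*}
\Delta_{kl}=2\ii\sinh(s_l-s_k)\;\ell_k\cdot J\ell_l .
\end{equation*}
We use these three vectors as $z_1$, $z_2$, and $y$, with $s_2=0$ and $\eta=\xi(s_3)$ for a small $s_3\neq0$.
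Complex $S$ are admissible here by trilinearity.
If $z_1(\xi)$ is continued independently of the scale of $\xi$, then $\eta_\mu z_1^\mu=\sinh s_3\,\partial z_1/\partial s_1$ at $s_1=0$.
None of these vectors has an $h$-component, so only $h^{d-3}W_3$ contributes to Eq.~(\ref{eq:W3}), which becomes
\begin{equation*}
0=\frac{\partial Q_3}{\partial s_1}\bigg|_{s_1=0}=8\ii\,c_3\sinh^2\!s_3\prod_{k<l}\ell_k\cdot J\ell_l .
\end{equation*}
The null vectors span $\mathbb C^3$, so no factor of the product vanishes identically.
Hence $c_3=0$, and $W_3=0$.

\section{FREEDOM OF THE GRADIENT OF $\varphi$\label{app:gradient}}
Consider the normal form of a regular curve.
At fixed $F$, both $\EE$ and $\dd\varphi$ are linear in the values $D_\mu F$ allowed by the Bianchi identity.
By Eq.~(\ref{eq:noether}), $\EE(\iota_vF)=0$ identically, so $\EE$ lies in a space of dimension $24-4=20$.
We show that the map
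\begin{equation}\label{eq:map}
D_\mu F\mapsto(\EE,\dd\varphi)
\end{equation}
has the full rank $20+4$.
As this is an open condition, it suffices to consider the vacuum.

Let $\mathcal N$ be the space of pairs $(u,v)$ with $\EE(u)=v^\mu\partial_\mu\varphi$ for all allowed $D_\mu F$.
We must show that it contains only the pairs $(\iota_n\Fv,0)$ with a real vector $n$.
Choosing $D_\mu F=\delta_\mu^0\,z$, with $z$ containing the factor $\dd t$, and using Eqs.~(\ref{eq:components}) and~(\ref{eq:phi}), we obtain
\begin{equation}\label{eq:annihilator}
\LL_*''(z,\dd t\wedge u)=\frac{2\im\rho'}{\lambda\re\rho''}\;v^0\,\tau_I(z).
\end{equation}
The spin-$2$ and spin-$1$ parts of $\dd t\wedge u$ thus lie in the kernel of the form~(\ref{eq:kinetic}).

The space $\mathcal N$ is Lorentz invariant.
The one-forms $u$ split into a real irreducible representation of dimension $16$ and the forms $\iota_n\Sv$ with a complex vector $n$.
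The former occurs only once among the pairs $(u,v)$, so $\mathcal N$ either contains it completely or has no component in it.
It includes all ten spin-$2$ components of $u$, of which only five lie in the kernel.
Hence $u=\iota_n\Sv$ for every element of $\mathcal N$.

For such $u$, the matrix of $\dd t\wedge u$ is
\begin{equation*}
U_{ik}=\tfrac12n^0\delta_{ik}-\tfrac{\ii}{2}\,\epsilon_{ijk}\,n^j .
\end{equation*}
As $b\neq0$, the spin-$1$ condition requires $A_R=0$, that is, $\im n^j=0$.
This holds in every Lorentz frame, so $n$ is real.
The left-hand side of Eq.~(\ref{eq:annihilator}) then vanishes by Eq.~(\ref{eq:noether}).
Thus $v^0=0$ in every frame, and $v=0$.

The map~(\ref{eq:map}) therefore has full rank.
In particular, $\EE=0$ is compatible with any value of $\dd\varphi$, for all $F$ near the vacuum.

\end{document}
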